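\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[A sharp Nadel--Nakano vanishing theorem on surfaces]{A sharp Nadel--Nakano vanishing theorem for positively curved vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be an arbitrary positively curved singular Hermitian metric on a vector bundle $E$ over a projective surface $X$. We prove that $H^q(X,K_X\otimes L\otimes E(h))=0$ for $q\ge1$ whenever $L$ is nef and $L^2$ exceeds the mass of the second Chern measure of $h$. We assume neither Nakano positivity nor any regularity of $h$, and we do not twist by $\det h$. If $h$ is smooth, we prove that $E\otimes L$ is Nakano positive for every ample $L$ with $L^2>c_2(E)$. Both bounds are optimal on every projective surface.
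\end{abstract}

\maketitle

\section{Introduction}

This paper concerns vanishing theorems for positively curved singular Hermitian metrics in the sense of Berndtsson and P\u{a}un \cite{BP}. For such a metric $h$ on a vector bundle $E$, let $E(h)$ be the sheaf of holomorphic sections $f$ with $|f|_h^2\in L^1_{loc}$, as in de Cataldo \cite{Cat}. Iwai raised the following problem.

\begin{prob}[{\cite[Problem 1.1]{Iwai}}]\label{problem}
Is $E(h)$ coherent, and under what positivity condition does $K_X\otimes E(h)$ have no higher cohomology?
\end{prob}

He obtained the vanishing when $h$ is smooth and uniformly Nakano positive outside an analytic set. Inayama \cite{Ina1} treated metrics that are Nakano positive in the sense of $L^2$ estimates, and Watanabe \cite{Wat} recently proved hard Lefschetz and injectivity theorems in that setting.

Being positively curved, however, is only the singular form of Griffiths semipositivity. The usual passage to Nakano positivity is the Demailly--Skoda theorem \cite{DS}, which replaces $(E,h)$ by $(E\otimes\det E,h\otimes\det h)$. This changes the sheaf, and it requires a twist that dominates $\det E$ on every curve. Some twist is unavoidable, since $H^1(\mathbb P^2,K_{\mathbb P^2}\otimes T_{\mathbb P^2})\ne0$.

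We show that on a surface the twist is governed by one number. A positively curved metric has a second Chern measure $c_2(E,h)\ge0$ of finite mass (Definition \ref{c2}). If $h$ is smooth outside a proper analytic set, this is the usual Chern form, extended by zero.

\begin{thm}\label{vanishing}
Let $X$ be a smooth complex projective surface and let $(E,h)$ be a vector bundle on $X$ with a positively curved singular Hermitian metric. Let $L$ be a nef line bundle such that
\[
L^2>\int_Xc_2(E,h).
\]
Then $E(h)$ is coherent and $H^q(X,K_X\otimes L\otimes E(h))=0$ for $q\ge1$.

Under the same inequality, these conclusions also hold with $E(h)$ replaced by $(E\otimes N)(h\otimes h_N)$, for any line bundle $N$ with a positively curved singular metric $h_N$.
\end{thm}

In rank one the measure vanishes, and this is Nadel's theorem for a nef and big line bundle. In general its mass is at most the volume of $\det E$, so we obtain a condition independent of the metric.

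\begin{cor}\label{numerical}
If $L$ is nef and $L^2>\vol(\det E)$, then $H^q(X,K_X\otimes L\otimes E(h))=0$ for $q\ge1$ and for every positively curved singular Hermitian metric $h$ on $E$. If $\det E$ is not big, this holds for every nef and big $L$.
\end{cor}

The source of these results is a numerical form of the Demailly--Skoda theorem.

\begin{thm}\label{nakano}
Let $h$ be a smooth Griffiths semipositive metric on a vector bundle $E$ over a projective surface. Let $L$ be an ample line bundle with $L^2>c_2(E)$. Then $L$ has a smooth metric $h_L$ such that $h\otimes h_L$ is both Nakano positive and dual Nakano positive.
\end{thm}

The rank does not enter these inequalities, and $L$ need not dominate $\det E$ on curves. On every projective surface, all three statements become false if equality is allowed (Section \ref{sharp}). The restriction to surfaces is essential to our method. In higher dimension we obtain only Corollary \ref{higher}.

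The proof rests on a pointwise inequality: the negative part of the Nakano curvature is at most the square root of the second Chern form (Lemma \ref{key}). This refines the positivity of $c_2$ due to Griffiths \cite{Gri}. It turns Nakano positivity into a condition on a volume form, which Yau's theorem lets us prescribe.

The idea of redistributing the curvature of a line bundle by a Monge--Amp\`ere equation comes from Demailly \cite{Dem93}; see also Cao \cite{Cao}. Pingali \cite{Pin} and Pan \cite{Pan} used such equations to change a metric on a vector bundle conformally, for other purposes. Coherence, which we prove on the way, was obtained under conditions on the singularities of $\det h$ by Inayama \cite{Ina2} and Zou \cite{Zou}.

Section 2 collects definitions and the results that we quote. Section 3 proves the pointwise inequality and Theorem \ref{nakano}. Section 4 solves the $\dbar$-equation for a singular metric, and Section 5 deduces Theorem \ref{vanishing}. Section 6 treats sharpness and applications.

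\section{Preliminary}

\subsection{Hermitian metrics on vector bundles}

We put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$. For a smooth metric $h$ on a bundle $E$ of rank $r$, we put $R_h=\frac{\sqrt{-1}}{2\pi}\Theta_{E,h}$. In an orthonormal frame at a point, a tensor $R$ of this type is a matrix of $(1,1)$-forms
\[
R_{\lambda\mu}=\sqrt{-1}\sum_{j,k}R_{jk\lambda\mu}\,dz_j\wedge d\bar z_k .
\]
It defines the Hermitian form $R(u)=\sum R_{jk\lambda\mu}u_{j\lambda}\bar u_{k\mu}$ on $T_X\otimes E$.

We write $R\ge0$, and call $R$ \emph{Nakano semipositive}, if this form is semipositive. We call $R$ \emph{Griffiths semipositive} if the form is semipositive on decomposable tensors. \emph{Dual Nakano} positivity is Nakano positivity of the tensor with $\lambda$ and $\mu$ interchanged. The first two Chern forms are
\[
c_1(R)=\sum_\lambda R_{\lambda\lambda},\qquad
c_2(R)=\sum_{\lambda<\mu}\bigl(R_{\lambda\lambda}\wedge R_{\mu\mu}-R_{\lambda\mu}\wedge R_{\mu\lambda}\bigr).
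\]

A singular Hermitian metric $h$, with $0<\det h<\infty$ almost everywhere, is \emph{positively curved} if $\log|\xi|^2_{h^*}$ is plurisubharmonic (psh) for every local holomorphic section $\xi$ of $E^*$. Then $h^*$ is locally bounded, so $h$ is locally bounded below.

In holomorphic coordinates and a holomorphic frame, let $h_j^*$ be the convolution of $h^*$ with a radial mollifier of radius $1/j$. The metrics $h_j$ are smooth and Griffiths semipositive, and $h_j^*$ decreases to $h^*$ at every point \cite{BP,Rau}. We call them the \emph{regularizations} of $h$. In particular the psh functions $\varphi_j=\log\det h_j^*$ decrease to $\varphi=\log\det h^*$.

Let $p\colon\mathbb P(E)\to X$ be the bundle of lines in $E^*$. The weights $\varphi$ and $\log|\xi|^2_{h^*}$ define closed positive currents $\theta\in c_1(E)$ and $\hat\theta\in c_1(\mathcal O_{\mathbb P(E)}(1))$. If $h$ is smooth, then the following holds pointwise \cite{Gul}:
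\begin{equation}\label{segre}
c_2(R_h)=\theta^2-p_*(\hat\theta^{\,r+1}).
\end{equation}
On a surface this gives $c_2(R_h)\le\theta^2$.

\begin{dfn}[cf. \cite{LRRS,Xia}]\label{c2}
For a positively curved metric $h$ over a projective surface, we put
\[
c_2(E,h)=\langle\theta^2\rangle-p_*\langle\hat\theta^{\,r+1}\rangle,
\]
where $\langle\,\cdot\,\rangle$ is the non-pluripolar product of \cite{BEGZ}.
\end{dfn}

This finite measure does not charge pluripolar sets. Lemma \ref{mass} will show that it is nonnegative. By \cite[Section 1]{BEGZ},
\[
\int_Xc_2(E,h)\le\int_X\langle\theta^2\rangle\le\vol(\det E).
\]
Hence Corollary \ref{numerical} follows from Theorem \ref{vanishing}.

\subsection{Monge--Amp\`ere equations and $L^2$ extension}

\begin{thm}\label{MA}
Let $\eta_0$ be a K\"ahler form on a compact surface. Let $\mathcal P$ be the set of smooth functions $\psi$ with $\eta_0+dd^c\psi>0$ and $\sup\psi=0$.
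\begin{enumerate}
\item Every smooth positive volume form of mass $\int\eta_0^2$ equals $(\eta_0+dd^c\psi)^2$ for some $\psi\in\mathcal P$ \cite{Yau}.
\item For some $a>0$, the integrals $\int e^{-a\psi}\eta_0^2$ are bounded on $\mathcal P$ \cite{Tian}.
\item For all $a,B>0$, these integrals are bounded on the subset of $\mathcal P$ where $\int(-\psi)(\eta_0+dd^c\psi)^2\le B$.
\end{enumerate}
\end{thm}

For (3), the $L^1$-closure of this subset is compact and consists of functions of finite energy. These have zero Lelong numbers \cite{GZ}, so the uniform Skoda theorem \cite{Zer} applies.

We also use the Ohsawa--Takegoshi theorem for vector bundles.

\begin{thm}[see \cite{GZ1}]\label{OT}
Let $H$ be a smooth Nakano semipositive metric on a trivial bundle over a bounded pseudoconvex domain $\Omega\subset\mathbb C^2$. For every $z\in\Omega$ and every vector $a$ over $z$, there is a holomorphic section $F$ with
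\[
F(z)=a,\qquad \int_\Omega|F|_H^2\,dV\le C|a|^2_H,
\]
where $C$ depends only on the diameter of $\Omega$.
\end{thm}

For the Bedford--Taylor convergence theorem, the Chern--Levine--Nirenberg inequalities, and the theorems of Skoda and Siu on Lelong numbers, we refer to \cite{Dem}.

\section{Nakano positivity and the second Chern form}

\begin{lem}\label{key}
Let $R$ be a Griffiths semipositive tensor at a point of a surface, and let $\eta$ be a positive $(1,1)$-form at that point. Then $c_2(R)=\delta^2\eta^2$ for some $\delta\ge0$, and
\[
R+\delta\,\eta\otimes\Id\ge0 .
\]
\end{lem}

The normal form used in the proof is a variant of one known for states of two qubits \cite{VDD}.

\begin{proof}
The case $r=1$ is trivial. By adding $\epsilon\eta\otimes\Id$ and letting $\epsilon\to0$, we may assume that $R$ is strictly positive on nonzero decomposable tensors. Choose coordinates with $\eta=\sqrt{-1}\sum dz_j\wedge d\bar z_j$ at the point.

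Suppose first that $r=2$. Let $\varepsilon$ be the alternating $2\times2$ matrix with $\varepsilon_{12}=1$. On the four-dimensional space $W=T_X\otimes E$, consider the nondegenerate symmetric bilinear form
\[
Q(u,w)=\sum\varepsilon_{jj'}\varepsilon_{\lambda\lambda'}\,u_{j\lambda}w_{j'\lambda'} .
\]
We have $Q(u,u)=2\det(u_{j\lambda})$. Thus the null vectors of $Q$ are the decomposable tensors, and $|Q(u,u)|\le|u|^2$.

Expanding the wedge products gives
\[
\frac{c_2(R)}{\eta^2}=\frac14\sum\varepsilon_{jj'}\varepsilon_{\lambda\lambda'}\varepsilon_{kk'}\varepsilon_{\mu\mu'}\,R_{jk\lambda\mu}R_{j'k'\lambda'\mu'} .
\]
The matrix $\varepsilon\otimes\varepsilon$ of $Q$ is real and equals its inverse. Writing $A=(j,\lambda)$, $B=(k,\mu)$ and $(Q^{AA'})$ for the inverse matrix, we obtain
\begin{equation}\label{contraction}
\frac{c_2(R)}{\eta^2}=\frac14\sum Q^{AA'}\,\overline{Q^{BB'}}\,R_{AB}R_{A'B'} .
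\end{equation}
The right side does not depend on the basis of $W$.

We now diagonalize $R$ and $Q$ simultaneously. The function $R(u)/|Q(u,u)|$ on the space of lines in $W$ tends to $+\infty$ near the null quadric. It therefore attains its minimum at a vector $w_0$ with $Q(w_0,w_0)=1$. If $Q(w_0,w)=0$, then
\[
Q(w_0+\zeta w,w_0+\zeta w)=1+O(|\zeta|^2)\qquad(\zeta\in\mathbb C).
\]
By minimality, $w$ is also orthogonal to $w_0$ for $R$. Repeating the argument on the $Q$-orthogonal complement of $w_0$, we find a basis $w_0,\dots,w_3$ such that
\[
Q(u,u)=\sum x_a^2,\qquad R(u)=\sum m_a|x_a|^2\qquad\text{for }u=\sum x_aw_a,
\]
where the $m_a$ are real. By \eqref{contraction}, $c_2(R)=\delta^2\eta^2$ with $\delta^2=\frac14\sum m_a^2$.

If all $m_a\ge0$, we are done. Otherwise we may suppose $m_0=-t<0$. For $a\ge1$ the vector $w_0+\sqrt{-1}\,w_a$ is null, so $m_a\ge t$. Hence $\delta\ge t$, and
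\[
R(u)\ge-t\Bigl(|x_0|^2-\sum_{a\ge1}|x_a|^2\Bigr)\ge-t\,|Q(u,u)|\ge-\delta|u|^2 .
\]

Now let $r>2$. Each summand of $c_2(R)$ is the second Chern form of the restriction of $R$ to a two-dimensional subspace of $E$, so it is nonnegative. Given $u$, choose the orthonormal frame so that $u\in T_X\otimes\langle e_1,e_2\rangle$. The summand of index $(1,2)$ is at most $c_2(R)$, and the case $r=2$ gives $R(u)\ge-\delta|u|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nakano}]
The form $c_2(R_h)$ is nonnegative and has mass $c_2(E)<L^2$. By Theorem \ref{MA}(1), $L$ has a metric $h_L$ whose curvature $\eta$ is a K\"ahler form with $\eta^2>c_2(R_h)$ everywhere. Lemma \ref{key} applies with $\delta<1$ at every point, so $R_h+\eta\otimes\Id>0$.

Interchanging $\lambda$ and $\mu$ preserves both Griffiths semipositivity and $c_2$. The same metric is therefore dual Nakano positive.
\end{proof}

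\section{An $L^2$ existence theorem}

In this section and the next, $X$, $(E,h)$, $L$ and $(N,h_N)$ are as in Theorem \ref{vanishing}. We put
\[
\tilde E=E\otimes N,\qquad \tilde h=h\otimes h_N,\qquad c=\int_Xc_2(E,h).
\]
Choose a smooth metric $\tilde h_0\le\tilde h$ so small that $\phi=\log(\det\tilde h_0/\det\tilde h)\le-2$. The function $\phi$ is quasi-psh, and comparing eigenvalues gives
\begin{equation}\label{compare}
\tilde h_0\le\tilde h\le e^{-\phi}\tilde h_0 .
\end{equation}

The Chern forms of the regularizations may concentrate along the poles of $h$. We shall correct the curvature only away from the poles, and remove the remaining region by a cut-off function.

Choose a divisor $Z=\{s=0\}$ such that $E$ and $N$ are trivial on $Y=X\setminus Z$ and $Y$ has a locally biholomorphic map to $\mathbb C^2$. Rational frames and two suitable rational functions provide such a $Z$, and we may enlarge it at will. Fix a smooth metric on $\mathcal O(Z)$ with $|s|\le1$, and a K\"ahler form $\omega$ on $X$.

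On each compact subset of $Y$, the regularizations $h_j$ and $h_{N,j}$ are defined for large $j$. We put
\[
\tilde h_j=h_j\otimes h_{N,j},\qquad \phi_j=\log\frac{\det\tilde h_0}{\det\tilde h_j},\qquad \rho_j=\phi_j+\log|s|^2 .
\]
The functions $\rho_j$ decrease to $\rho=\phi+\log|s|^2$. There is a constant $C_0$, independent of $j$ and of the compact set, such that
\[
dd^c\phi_j\ge-C_0\omega,\qquad dd^c\rho_j\ge-C_0\omega .
\]

For an integer $M\ge2$, let $K_M=\{\log|s|^2\ge-M-2\}$. We always take $j$ so large that $\phi_j$ is defined near $K_M$ and $\phi_j\le-1$ on $K_M$. The function
\[
\beta_M(x)=1+\max(x,-M-1)-\max(x,-M)
\]
equals $1$ for $x\ge-M$ and $0$ for $x\le-M-1$. Thus
\[
\mu_{j,M}=\beta_M(\rho_j)\,c_2(R_{h_j})
\]
is a continuous nonnegative $(2,2)$-form supported in $\{\log|s|^2\ge-M\}$. We extend it by zero to $X$.

\begin{lem}\label{mass}
As $j\to\infty$, the measures $\mu_{j,M}$ converge weakly to $\beta_M(\rho)\,c_2(E,h)$. Consequently $c_2(E,h)\ge0$, and $\lim_j\int_X\mu_{j,M}$ increases to $c$ as $M\to\infty$.
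\end{lem}

\begin{proof}
On $K_M$, the metrics $h_j^*$ and $h_{N,j}^*$ are bounded above independently of $j$. Therefore, on the open set where $\beta_M(\rho_j)\ne0$, the determinant of $h_j^*$ has a positive lower bound independent of $j$. So does each eigenvalue of $h_j^*$. The same bounds hold for $h^*$ where $\beta_M(\rho)\ne0$.

On these sets the local weights $w_j$ of the two currents in \eqref{segre}, and their limits $w$, exceed a constant $-M'$. We may thus compute $\mu_{j,M}$ using $\max(w_j,-M')$ in place of $w_j$.

Locally, $\beta_M(\rho_j)$ is the difference of two decreasing, uniformly bounded sequences of psh functions. The Bedford--Taylor theorem now applies on $X$ and on $\mathbb P(E)$. The limit is $\beta_M(\rho)c_2(E,h)$, by the definition of the non-pluripolar product. The remaining assertions follow because $\{\rho=-\infty\}$ is pluripolar.
\end{proof}

In the next statement, $L$ and the bundles of forms carry any smooth metrics.

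\begin{thm}\label{estimate}
Let $v$ be a smooth $\dbar$-closed $(2,1)$-form with values in $\tilde E\otimes L$. Assume that $|v|^2_{\tilde h}\in L^p(X)$ for some $p>1$. Then there is a smooth $(2,0)$-form $u$ such that $\dbar u=v$ and $|u|^2_{\tilde h}\in L^{1+\kappa}(X)$ for some $\kappa>0$.
\end{thm}

\begin{proof}
We proceed in four steps. The letter $C$ denotes constants independent of $M$.

\emph{Step 1. Set up.}
Since $L^2>c\ge0$, the nef line bundle $L$ is big. By Kodaira's lemma we may choose $\omega$ so that $c_1(L)=3\{\omega\}+\{D\}$, where $D$ is an effective $\mathbb Q$-divisor. We take $Z\supset\operatorname{Supp}D$. Write $[D]=\theta_D+dd^c\psi_D$ with $\theta_D$ smooth and $\psi_D\le0$.

Put $\ell=4p/(p-1)$. Using Theorem \ref{MA}(2), fix $t\in(0,1)$ so small that the following hold.
\begin{itemize}
\item The K\"ahler class $\alpha=(1-t)c_1(L)+t\{\omega\}$ satisfies $\alpha^2>c$.
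\item The function $e^{-t\psi_D}$ belongs to $L^\ell$.
\item The functions $e^{-t\psi}$, with $\psi$ smooth, $\omega+dd^c\psi>0$ and $\sup\psi=0$, are bounded in $L^\ell$.
\end{itemize}
Next fix $\kappa>0$ such that
\[
\kappa(2C_0+1)\le t,\qquad e^{-\kappa\phi}(-\rho)^\kappa\in L^\ell .
\]
Choose a K\"ahler form $\eta_0\in\alpha$ and a smooth metric $h_{L,0}$ on $L$ with curvature $\eta_0+2t\omega+t\theta_D$.

\emph{Step 2. Construction of Nakano positive metrics.}
By Lemma \ref{mass} there is $M_0$ with the following property. For every $M\ge M_0$ we can choose $j=j(M)\ge M$ such that
\[
\int_X\mu_{j,M_0}<\alpha^2,\qquad \int_X(\mu_{j,M}-\mu_{j,M_0})<t^2\int_X\omega^2 .
\]
Approximate both densities uniformly from above by smooth functions, and add positive constants to reach these masses. Theorem \ref{MA}(1) then gives K\"ahler forms
\[
\eta'=\eta_0+dd^c\psi',\qquad \eta''=t(\omega+dd^c\psi''),
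\]
with $\sup\psi'=\sup\psi''=0$, such that
\[
\mu_{j,M_0}\le(\eta')^2\le\mu_{j,M_0}+C\omega^2,\qquad \mu_{j,M}-\mu_{j,M_0}\le(\eta'')^2 .
\]

The measure $\mu_{j,M_0}$ is supported in the fixed compact set $K_{M_0}$. By \eqref{segre}, it is at most $(dd^c\max(\varphi_j,-M'))^2$ for a fixed $M'$. The functions $\psi'$ are bounded in $L^1$, so the Chern--Levine--Nirenberg inequality \cite[III.3.11]{Dem} gives
\[
\int_X(-\psi')(\eta')^2\le C .
\]
By Theorem \ref{MA}(3), the functions $e^{-\psi'}$ are bounded in $L^\ell$.

On $K_M$ put $\tau=\log(-\rho_j)\ge0$ and $\omega_M=(C_0+1)\omega-dd^c\tau$. Since
\[
-dd^c\tau=\frac{dd^c\rho_j}{-\rho_j}+d\tau\wedge d^c\tau,
\]
we have $\omega_M\ge\omega+d\tau\wedge d^c\tau$. Thus $\omega_M$ is K\"ahler and $|d\tau|_{\omega_M}\le C$.

On the open set $G=\{\rho_j>-M\}\subset K_M$, we equip $\tilde E\otimes L$ with the smooth metric
\[
H=\tilde h_j\otimes h_{L,0}\cdot\exp\bigl(-\psi'-t\psi''-t\psi_D-\kappa\phi_j+\kappa\tau\bigr).
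\]
On $G$ we have $(\eta'+\eta'')^2\ge(\eta')^2+(\eta'')^2\ge c_2(R_{h_j})$. Lemma \ref{key} therefore gives $R_{h_j}+(\eta'+\eta'')\otimes\Id\ge0$. As $h_{N,j}$ is semipositive, we obtain
\begin{equation}\label{positive}
R_H\ge\bigl(t\omega+\kappa\,dd^c\phi_j-\kappa\,dd^c\tau\bigr)\otimes\Id\ge\kappa\,\omega_M\otimes\Id .
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm on $G$ defined by $H$ and $\omega_M$. For $(2,1)$-forms this norm decreases when the K\"ahler form increases. For $(2,0)$-forms it does not depend on the K\"ahler form. H\"older's inequality gives
\begin{equation}\label{data}
\|v\|^2\le\int_X|v|^2_{\tilde h\otimes h_{L,0},\omega}\;e^{-\psi'}\,e^{-t\psi''}\,e^{-t\psi_D}\,\bigl(e^{-\kappa\phi}(-\rho)^\kappa\bigr)\,dV_\omega\le C .
\end{equation}

\emph{Step 3. Approximate solutions.}
Let $\dbar^*$ be the formal adjoint for $H$ and $\omega_M$. By \eqref{positive} and the Bochner--Kodaira--Nakano inequality,
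\[
2\pi\kappa\|\gamma\|^2\le\|\dbar\gamma\|^2+\|\dbar^*\gamma\|^2
\]
for every smooth $(2,1)$-form $\gamma$ with compact support in $G$. Complete the space of these forms in the norm defined by the right side. The Riesz representation theorem and \eqref{data} give a form $w$ on $G$ such that
\[
v=\dbar\dbar^*w+\dbar^*\dbar w,\qquad \|\dbar^*w\|^2+\|\dbar w\|^2\le C .
\]
It is smooth by ellipticity. Put $b=\dbar w$. Since $v$ is closed, $\dbar\dbar^*b=0$.

Fix a smooth function $\chi_0\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Then $\chi=\chi_0(\tau/\log M)$ has compact support in $G$, and $|d\chi|_{\omega_M}\le C/\log M$. Integration by parts gives
\[
\|\chi\dbar^*b\|^2=\bigl\langle 2\chi\,\dbar\chi\wedge\dbar^*b,\;b\bigr\rangle\le\frac{C}{\log M}\,\|\chi\dbar^*b\|\,\|b\| .
\]
We put $u_M=\chi\,\dbar^*w$ and $e_M=\dbar\chi\wedge\dbar^*w-\chi\,\dbar^*b$, and extend both by zero. Then
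\begin{equation}\label{approx}
\dbar u_M=\chi v+e_M,\qquad \|u_M\|\le C,\qquad \|e_M\|\le\frac C{\log M}.
\end{equation}

\emph{Step 4. Passage to the limit.}
Let $K\subset Y$ be compact. For large $M$, the metrics $H$ are bounded below on $K\cap G$ by a fixed smooth metric. Since $0\le\tau\le\log(-\rho)\in L^1$, integration by parts against a fixed cut-off function gives $\int_K\omega_M\wedge\omega\le C_K$. For a $(2,1)$-form $e$ we have
\[
|e|^2_{\omega}\,dV_\omega\le(\operatorname{tr}_\omega\omega_M)\,|e|^2_{\omega_M}\,dV_{\omega_M}.
\]
By \eqref{approx} and the Cauchy--Schwarz inequality, $e_M\to0$ in $L^1(K)$. Moreover $\chi\to1$ almost everywhere. Hence a subsequence of $(u_M)$ converges weakly in $L^2_{loc}(Y)$ to a solution $u$ of $\dbar u=v$ on $Y$.

We have $H\ge\tilde h_j\otimes h_{L,0}\,e^{-\kappa\phi_j}$, and the right side increases with $j$. Weak lower semicontinuity and monotone convergence give
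\[
\int_X|u|^2_{\tilde h}\,e^{-\kappa\phi}\,dV_\omega<\infty .
\]
In particular $u\in L^2(X)$, so the equation $\dbar u=v$ extends across $Z$ \cite[Lemme 6.9]{Dem82}. As $u$ has bidegree $(2,0)$, it is smooth. By \eqref{compare}, $|u|^2_{\tilde h}\le Ce^{-\phi}$. Therefore $|u|_{\tilde h}^{2+2\kappa}\le C|u|^2_{\tilde h}e^{-\kappa\phi}$ is integrable.
\end{proof}

\section{Coherence and vanishing}

Let $\F\subset\tilde E(\tilde h)$ be the sheaf of germs $f$ such that $|f|^2_{\tilde h}$ is locally in $L^p$ for some $p>1$. By \eqref{compare} and Skoda's theorem, $\F$ agrees with $\tilde E$ near every point where $\phi$ has zero Lelong number. We first treat $\F$, and then compare it with $\tilde E(\tilde h)$.

\begin{lem}\label{plus}
The sheaf $\F$ is coherent, and $H^1(X,K_X\otimes L\otimes\F)=0$.
\end{lem}

\begin{proof}
We follow Nadel's argument, as does \cite[Section 3]{Iwai}. Fix a very ample line bundle $A$. Let $\F_m\subset\F$ be the subsheaf whose twist by $K_X\otimes L\otimes A^m$ is generated by $H^0(X,K_X\otimes L\otimes A^m\otimes\F)$. The $\F_m$ are coherent subsheaves of $\tilde E$ and increase with $m$. They therefore stabilize at a coherent sheaf $\F_\infty$.

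Let $f\in\F_x$ and $m\ge1$. Take a basis $(s_i)$ of the sections of $A$ vanishing at $x$, and give $A^{m+2}$ the positively curved metric $(\sum|s_i|^2)^{-(m+2)}$. Trivialize $K_X\otimes L\otimes A^{m+2}$ near $x$. Let $\chi$ be a cut-off function with small support, equal to $1$ near $x$.

Apply Theorem \ref{estimate} to $v=\dbar(\chi f)$, with $N\otimes A^{m+2}$ in place of $N$. The solution $u$ is holomorphic near $x$, and the pole of the metric forces $u_x\in\mathfrak m_x^m\tilde E_x$. Moreover $\chi f-u$ is a global section of $K_X\otimes L\otimes A^{m+2}\otimes\F$. Thus
\[
f\in\F_{\infty,x}+\mathfrak m_x^m\tilde E_x\qquad\text{for all }m .
\]
Krull's intersection theorem gives $f\in\F_{\infty,x}$. Hence $\F=\F_\infty$.

Now let $(c_{ik})$ be a \v Cech $1$-cocycle of $K_X\otimes L\otimes\F$ on a finite cover, and let $(\chi_l)$ be a subordinate partition of unity. Put $b_i=\sum_l\chi_lc_{li}$. The forms $\dbar b_i$ glue to a form $v$ satisfying the hypothesis of Theorem \ref{estimate}. If $u$ is the resulting solution, then $(b_i-u)$ is a $0$-cochain of $K_X\otimes L\otimes\F$ with coboundary $(c_{ik})$.
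\end{proof}

The quotient $\tilde E/\F$ is a coherent torsion sheaf. Local sections of $\F^*=\mathcal Hom(\F,\mathcal O_X)$ are therefore meromorphic sections of $\tilde E^*$. The next proof uses extension from points close to the poles, an idea taken from Guan and Zhou's proof of strong openness \cite{GZ2}.

\begin{lem}\label{dual}
For every nonzero local section $\sigma$ of $\F^*$, the function $\log|\sigma|^2_{\tilde h^*}$ extends across the poles of $\sigma$ as a psh function.
\end{lem}

\begin{proof}
Locally choose a holomorphic function $g\not\equiv0$ such that $g\sigma$ is holomorphic. Then $\log|g\sigma|^2_{\tilde h^*}$ is psh. By Siu's decomposition theorem, it suffices to prove the following for each irreducible component $\Gamma$ of $\{g=0\}$: the Lelong numbers satisfy
\begin{equation}\label{lelong}
\nu\bigl(\log|g\sigma|^2_{\tilde h^*},y\bigr)\ge\nu\bigl(\log|g|^2,y\bigr)
\end{equation}
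for all but countably many $y\in\Gamma$.

Put $\tilde\varphi=\log\det\tilde h^*$ in a local frame. By Siu's theorem, all but countably many $y\in\Gamma$ have a coordinate ball $B$, centered at $y$, with these properties:
\begin{itemize}
\item $\{g=0\}=\{w=0\}$ for one of the coordinates $w$;
\item for some $b\ge0$, the function $\varphi'=\tilde\varphi-b\log|w|^2$ is psh and $\nu(\varphi',y)=0$.
\end{itemize}
Shrinking $B$ and rescaling the frame, we may assume that $\tilde\varphi,\varphi'\le0$ near $\bar B$.

Let $k_j$ be the regularizations of $\tilde h$ near $\bar B$, and let $\epsilon>0$. By the Demailly--Skoda theorem \cite{DS}, the metric $k_j\det k_j$ is Nakano semipositive. Hence so is
\[
k_j(\det k_j)^{1+\epsilon}|w|^{2b}
\]
on the pseudoconvex domain $B\setminus\Gamma$. These metrics increase to $\tilde h\,e^{-\varphi'-\epsilon\tilde\varphi}$.

Take $z\in B\setminus\Gamma$ with $\tilde\varphi(z)>-\infty$, and a vector $a$ over $z$. Choose $\epsilon$ with $e^{-\epsilon\tilde\varphi(z)}\le2$. Theorem \ref{OT}, Montel's theorem and monotone convergence give a holomorphic section $F$ on $B\setminus\Gamma$ such that
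\[
F(z)=a,\qquad \int_{B}|F|^2_{\tilde h}\,e^{-\varphi'-\epsilon\tilde\varphi}\,dV\le C|a|^2_{\tilde h}\,e^{-\varphi'(z)},
\]
where $C$ does not depend on $z$ or $a$.

The section $F$ is square integrable, so it extends to $B$. By \eqref{compare} it is a section of $\F$, and hence $\sigma(F)$ is holomorphic on $B$. On a smaller ball, the mean value inequality bounds $|g\,\sigma(F)|^2$ by $C|a|^2_{\tilde h}e^{-\varphi'(z)}$. Since $g$ is a unit times a power of $w$, the maximum principle in $w$ gives a bound of the same form for $|\sigma(F)|^2$ on a fixed bidisc around $y$.

For $z$ in this bidisc, evaluate at $z$ and take the supremum over $a$. We obtain $|\sigma|^2_{\tilde h^*}\le Ce^{-\varphi'}$ almost everywhere near $y$, that is,
\[
\log|g\sigma|^2_{\tilde h^*}+\varphi'\le\log|g|^2+C .
\]
Since $\nu(\varphi',y)=0$, this proves \eqref{lelong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
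Let $f$ and $\sigma$ be local sections of $\tilde E(\tilde h)$ and $\F^*$. By Lemma \ref{dual}, $|\sigma|_{\tilde h^*}$ is locally bounded. The meromorphic function $\sigma(f)$ is thus locally square integrable, and so it is holomorphic. This shows that
\[
\F\subset\tilde E(\tilde h)\subset\F^{**}.
\]
On a smooth surface, $\F^{**}/\F$ has finite length. Hence so does $\tilde E(\tilde h)/\F$. It follows that $\tilde E(\tilde h)$ is coherent, and that the map
\[
H^q(X,K_X\otimes L\otimes\F)\longrightarrow H^q(X,K_X\otimes L\otimes\tilde E(\tilde h))
\]
is surjective for $q\ge1$.

The left side vanishes for $q=1$ by Lemma \ref{plus}. For $q=2$ it is dual to $H^0(X,\F^*\otimes L^{-1})$. Suppose that this space contains $\sigma\ne0$. By Lemma \ref{dual}, the local functions $\log|\sigma|^2_{\tilde h^*}$ are psh weights of a singular metric on $L^{-1}$. Then $L^{-1}$ is pseudoeffective, which is impossible because $L$ is nef and $L^2>0$.
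\end{proof}

\section{Applications}

\subsection{Sharpness}\label{sharp}

Let $L$ be any ample and globally generated line bundle on a projective surface $X$. Three general sections of $L$ have no common zero, and so define an exact sequence of vector bundles
\[
0\longrightarrow L^{-1}\longrightarrow\mathcal O_X^{\oplus3}\longrightarrow E\longrightarrow0 .
\]
The quotient metric on $E$ is smooth and Griffiths semipositive, and
\[
c_2(E)=\vol(\det E)=L^2 .
\]
Tensoring the sequence with $K_X\otimes L$ and using Kodaira vanishing, we find
\[
H^1(X,K_X\otimes L\otimes E)\cong H^2(X,K_X)\cong\mathbb C .
\]
In particular $E\otimes L$ has no Nakano positive metric. Thus the strict inequalities in Theorem \ref{vanishing}, Corollary \ref{numerical} and Theorem \ref{nakano} cannot be weakened. Adding trivial summands gives such examples in every rank $r\ge2$.

\subsection{Hosono's metrics}

Let $s_1,\dots,s_m\in H^0(X,E)$ generate $E$ on a nonempty Zariski open set $U$. Hosono \cite{Hos} studied the positively curved metric defined by $|\xi|^2_{h^*}=\sum|\xi(s_i)|^2$. Iwai \cite[Section 5.1]{Iwai} proved a vanishing theorem for it when $m=r$, and asked whether it is generically Nakano semipositive when $m>r$. The example above shows that it need not be. Nevertheless, on surfaces there is a vanishing theorem for every $m$.

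\begin{cor}
Let $f\colon X'\to\mathrm{Gr}$ resolve the rational map defined by $s_1,\dots,s_m$ from the surface $X$ to the Grassmannian of rank $r$ quotients of $\mathbb C^m$. Let $\mathcal Q$ be the universal quotient bundle. If $L$ is nef and $L^2>c_2(f^*\mathcal Q)$, then $H^q(X,K_X\otimes L\otimes E(h))=0$ for $q\ge1$.
\end{cor}

\begin{proof}
On $U$, the metric $h$ is the pull-back of the quotient metric of $\mathcal Q$. Hence $\int_Xc_2(E,h)=c_2(f^*\mathcal Q)$, and Theorem \ref{vanishing} applies.
\end{proof}

The number $c_2(f^*\mathcal Q)$ is zero whenever $\dim f(X')\le1$, and in particular when $m=r$.

\subsection{Higher dimensions}

\begin{cor}\label{higher}
Let $X$ be a projective manifold of dimension $n\ge2$, and let $E$ carry a smooth Griffiths semipositive metric. Let $L$ be a nef line bundle such that $(L^2-c_2(E))\cdot A^{n-2}>0$ for some ample $A$. Then $H^q(X,K_X\otimes L\otimes E)=0$ for $q\ge n-1$.
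\end{cor}

\begin{proof}
By Serre duality we must show that $H^i(X,E^*\otimes L^{-1})=0$ for $i\le1$. For $n=2$ this is Theorem \ref{vanishing}. For $n\ge3$, take a smooth divisor $S\in|mA|$ with $m$ large. By Serre vanishing and duality, restriction to $S$ is injective on these groups. The hypothesis passes to $S$, and we conclude by induction.
\end{proof}

\begin{rem}
In dimension $n\ge3$, Lemma \ref{key} still applies on each tangent $2$-plane. If $E$ has rank two, it shows that $R_h+\eta\otimes\Id$ is Nakano positive as soon as $\eta$ is positive and $\eta^2>c_2(R_h)$ on all these planes. That condition can no longer be arranged by a single Monge--Amp\`ere equation. We do not know the analogue of Theorem \ref{vanishing} in degrees $q<n-1$.
\end{rem}

\end{document}
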